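\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Ical{\mathcal{I}}
\def\Mcal{\mathcal{M}}
\def\Ocal{\mathcal{O}}
\def\Pcal{\mathcal{P}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\title{Small eigenvalues of curves covered by smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

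\begin{document}

\begin{abstract}
We prove that the $k$-th Laplace eigenvalue of a hyperbolic curve of genus $g$ covered by a smooth plane curve is $O(\sqrt{k/g})$ for $k<g/3$, whatever the degree of the covering, and that this order is optimal.
It follows that such curves are not dense in the moduli space for large $g$, and that no congruence modular curve of genus at least $1910$ is among them.
\end{abstract}

\maketitle

%---------------------------------------------------------------------

\section{Introduction}\label{sec:intro}

All varieties are defined over $\CC$.
Let $C$ be a smooth projective curve of genus $g$.
A smooth area form $\nu$ on $C$ determines a conformal metric, whose Laplacian has eigenvalues
\[
    0=\lambda_0(C,\nu)<\lambda_1(C,\nu)\leq\lambda_2(C,\nu)\leq\cdots.
\]
When $g\geq 2$ and the metric has curvature $-1$, we write simply $\lambda_k(C)$.

Linear series on $C$ force these eigenvalues to be small.
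Yang and Yau \cite{YY} proved that $\lambda_1(C,\nu)\Area(\nu)\leq 8\pi\gamma$, where $\gamma$ is the gonality, and Korevaar \cite{Korevaar} obtained $\lambda_k(C,\nu)\Area(\nu)=O(k\gamma)$.
Bourguignon, Li and Yau \cite{BLY} bounded $\lambda_1$ by means of maps to projective spaces, and Kokarev \cite{Kokarev} extended their result to $\lambda_k$, again with linear growth in $k$.
Arezzo, Ghigi and Loi \cite{AGL} and Biliotti and Ghigi \cite{BG} bounded $\lambda_1$ by means of maps to Grassmannians.
For a smooth plane curve, the gonality estimates give $\lambda_k(C)=O(k/\sqrt g)$.

Read in the other direction, such inequalities restrict the projective models of a curve with a large spectral gap.
Zograf \cite{Zograf} and Abramovich \cite{Abramovich} bounded the gonality of modular curves from below in this way.
Anni, Assaf and Lorenzo Garc\'ia \cite{AALG} proved that only finitely many modular curves have a smooth plane model.

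Much less is known about the curves that are \emph{covered} by a smooth plane curve, that is, the targets of nonconstant morphisms from one.
They include the cyclic covers of $\PP^1$ with equation $y^n=P(x)$, where $P$ is squarefree, and all quotients of Fermat curves.
Whether every curve arises in this way is a folklore question.
We are concerned with two finer questions, which cannot be decided by studying a very general curve.

\begin{ques}\label{ques:main}
    Are the curves covered by smooth plane curves dense in $\Mcal_g$ for the Euclidean topology?
    Do they include congruence modular curves of arbitrarily large genus?
\end{ques}

We answer both parts negatively, the first for large $g$, by a spectral estimate.
The estimate holds for hypersurface sections of any surface.

\begin{thm}\label{thm:main}
    Let $X\subset\PP^N$ be a smooth projective surface of degree $\delta$, and let $D\in|\Ocal_X(d)|$ be a smooth curve, where $d\geq 1$ is arbitrary.
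    Let $f:D\to C$ be a nonconstant morphism to a smooth curve of genus $g$, and assume that $f$ does not extend to a morphism $X\to C$.
    Then
    \begin{equation}\label{eqn:main}
        \lambda_k(C,\nu)\Area(\nu)\leq 24\pi\delta\sqrt{3k(g+1)}
    \end{equation}
    for every area form $\nu$ and every $1\leq k\leq (g-1)/3$.
    In particular, if $C$ is covered by a smooth plane curve, then in this range
    \[
        \lambda_k(C)\leq\frac{6\sqrt{3k(g+1)}}{g-1}.
    \]
\end{thm}

The assumption on $f$ is automatic when $g>h^0(X,\Omega_X^1)$.
Already for plane curves themselves, the theorem replaces the factor $k$ in the bound above by $\sqrt k$.
Neither the exponent of $k$ nor that of $g$ can be improved.

\begin{thm}\label{thm:sharp}
    There are a constant $c>0$ and smooth plane curves $D_n$ of degree $n^2$, for all $n\geq 2$, such that
    \[
        \lambda_k(D_n)\geq c\sqrt{k/g(D_n)}\qquad\text{for } 1\leq k\leq g(D_n).
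    \]
\end{thm}

For $g\geq 2$, let $\Pcal_g(X)\subset\Mcal_g$ be the set of curves covered by a smooth member of $|\Ocal_X(d)|$ for some $d$.

\begin{cor}\label{cor:main}
    Fix a smooth projective surface $X\subset\PP^N$.
    \begin{enumerate}
        \item The normalized Weil--Petersson volume of the Euclidean closure of $\Pcal_g(X)$ tends to $0$ as $g\to\infty$. In particular, $\Pcal_g(X)$ is not dense in $\Mcal_g$ for large $g$.
        \item The congruence modular curves in $\bigcup_g\Pcal_g(X)$ have bounded genus. For $X=\PP^2$, the genus is at most $1909$. For example, no smooth plane curve covers $X(p)$ for a prime $p\geq 41$.
        \item The curves in $\bigcup_g\Pcal_g(X)$ have bounded hyperbolic systole. Hence every curve of genus at least two has a finite \'etale cover that is not covered by any smooth plane curve.
    \end{enumerate}
\end{cor}

The difficulty is that upper bounds for eigenvalues do not descend along $f$.
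One has $\lambda_k(D)\leq\lambda_k(C)$, and the degree $e$ of $f$ is unbounded.
Taking the norm of a pencil on $D$ gives only $\gamma(C)\leq\deg D$, which says nothing when $e$ is large.

We use vector bundles on $C$ of rank up to $e$ instead of pencils.
The bundle $f_*\Ocal_D(m)$ has at least $3ke$ sections for some $m$ of order $\sqrt{ke}$, and its subsheaves have slope at most $m\deg D/e$.
Proposition~\ref{prop:spectral} converts these two facts into a bound for $\lambda_k$ that does not depend on the rank.
For $k=1$, its proof is the balancing argument of \cite{BLY,AGL,BG}.
For larger $k$, we add a trace estimate in the spirit of Kr\"oger \cite{Kroger}.
The resulting bound is a multiple of $\sqrt{k}\deg D/\sqrt e$, so it remains to prove that $e$ is at least of order $d^2/g$.
This is an extension statement of the kind studied by Serrano \cite{Serrano}, and we prove it by the vector bundle method of Lazarsfeld \cite{Lazarsfeld}.

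Section~\ref{sec:preliminaries} collects the standard facts that we need.
Section~\ref{sec:technical} contains the spectral estimate for vector bundles and the lower bound for $e$.
Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}, and then treats Theorem~\ref{thm:sharp} and Corollary~\ref{cor:main}.

\begin{notation}
    Curves are smooth, projective and connected unless stated otherwise.
    The slope of a nonzero vector bundle on a curve is its degree divided by its rank.
    Endomorphisms of a Hermitian vector space carry the Hilbert--Schmidt norm $|T|^2=\tr(TT^*)$.
\end{notation}

%---------------------------------------------------------------------

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Coverings.}
The Dirichlet energy $\int_C|du|^2$ depends only on the complex structure of $C$.

\begin{lem}\label{lem:monotone}
    If $f:D\to C$ is a nonconstant morphism of curves of genus at least two, then $\lambda_k(D)\leq\lambda_k(C)$ for all $k$.
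\end{lem}

\begin{proof}
    Pulling back a function multiplies its energy by $\deg f$.
    By the Schwarz lemma, it multiplies the square of its hyperbolic $L^2$-norm by at least $\deg f$.
    The claim follows from the min-max principle.
\end{proof}

\begin{lem}\label{lem:slope}
    Let $f:D\to C$ be a morphism of curves of degree $e\geq 1$, and let $L$ be a line bundle on $D$.
    Every nonzero subsheaf of $f_*L$ has slope at most $(\deg L)/e$.
\end{lem}

\begin{proof}
    Let $h:D'\to C$ be the Galois closure of $f$, and let $\sigma_1,\dots,\sigma_e:D'\to D$ be the distinct morphisms over $C$.
    The natural map $h^*f_*L\to\bigoplus_i\sigma_i^*L$ is generically an isomorphism, so it is injective.
    Its target is a sum of line bundles of the same degree $(\deg h)(\deg L)/e$, and is therefore semistable of that slope.
    Since $h^*$ multiplies slopes by $\deg h$, the lemma follows.
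\end{proof}

\subsection{Lazarsfeld--Mukai bundles.}
Let $\Fcal$ be a vector bundle on a curve $C$ that is generated by a subspace $V\subset H^0(C,\Fcal)$.
The associated Lazarsfeld--Mukai bundle is the kernel of the evaluation map $\ev:V\otimes\Ocal_C\to\Fcal$, and it has degree $-\deg\Fcal$.
Fix a Hermitian product on $V$.
For $h\in\SL(V)$ and $x\in C$, let $\Pi_h(x)$ be the orthogonal projection of $V$ onto $(\ker(\ev_x\circ h))^{\perp}$.

The kernels $\ker(\ev_x\circ h)$ form a holomorphic subbundle of the flat bundle $V\otimes\Ocal_C$, isomorphic to the Lazarsfeld--Mukai bundle.
The Chern--Weil formula for this subbundle reads $2\pi\deg\Fcal=\int_C|\bar\partial\Pi_h|^2$.
Since $\Pi_h$ is Hermitian, $|\partial\Pi_h|=|\bar\partial\Pi_h|$.
Hence
\begin{equation}\label{eqn:energy}
    \int_C|d\Pi_h|^2=4\pi\deg\Fcal.
\end{equation}

\subsection{Bogomolov's theorem.}
We will apply the following result to a Lazarsfeld--Mukai bundle on a surface.

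\begin{thm}[Bogomolov, see {\cite[Section~4]{Lazarsfeld}}]\label{thm:bogomolov}
    Let $F$ be a vector bundle of rank two on a smooth projective surface $X$, with $c_1(F)^2>4c_2(F)$.
    Then there is an exact sequence
    \[
        0\to L_1\to F\to L_2\otimes\Ical_Z\to 0,
    \]
    where $Z$ is a finite subscheme and $L_1,L_2$ are line bundles with $(L_1-L_2)\cdot H>0$ for every ample $H$.
\end{thm}

%---------------------------------------------------------------------

\section{Technical lemmas}\label{sec:technical}

\subsection{Eigenvalues and vector bundles.}
Fix a curve $C$ and an area form $\nu$, and put $a=\Area(\nu)$.
For a space $W$ of sections of a vector bundle on $C$, let $\rho(W)$ be the rank of the subsheaf that $W$ generates.
The first lemma is a version, for semistable data, of the existence of balanced bases (cf.\ \cite{Wang}).

\begin{lem}\label{lem:balance}
    Let $\Fcal$ be a vector bundle of rank $r$ generated by a subspace $V\subset H^0(C,\Fcal)$ of dimension $v$.
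    Assume that $\rho(W)\geq\frac rv\dim W$ for every subspace $W\subset V$.
    Then for every $\varepsilon>0$ there is $h\in\SL(V)$ with
    \[
        \Bigl|\int_C\Pi_h\,\nu-\frac{ra}{v}\,\mathrm{Id}_V\Bigr|\leq\varepsilon.
    \]
\end{lem}

\begin{proof}
    Choose a Hermitian metric on $\Fcal$, and define a smooth function on $\SL(V)$ by
    \[
        \Psi(h)=\int_C\log\det(\ev_x hh^*\ev_x^*)\,\nu(x).
    \]
    We have $\Pi_h(x)=h^*\ev_x^*(\ev_xhh^*\ev_x^*)^{-1}\ev_xh$.
    So for a traceless Hermitian endomorphism $\xi$,
    \begin{equation}\label{eqn:gradient}
        \frac{d}{ds}\Big|_{s=0}\Psi(h\exp(s\xi))=2\tr\Bigl(\xi\int_C\Pi_h\,\nu\Bigr).
    \end{equation}

    We claim that $\Psi$ is bounded below.
    Let $u=(u_1,\dots,u_v)$ be an orthonormal eigenbasis of $hh^*$, with eigenvalues $\exp(t_i)$, where $t_1\geq\dots\geq t_v$ and $\sum t_i=0$.
    For an $r$-element set $B\subset\{1,\dots,v\}$, put
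    \[
        t_B=\sum_{i\in B}t_i,\qquad u_B=\bigwedge_{i\in B}u_i\in H^0(C,\det\Fcal).
    \]
    The Cauchy--Binet formula gives
    \begin{equation}\label{eqn:cauchy-binet}
        \det(\ev_xhh^*\ev_x^*)=\sum_B\exp(t_B)\,|u_B(x)|^2.
    \end{equation}
    Call $B$ \emph{admissible} if $b_i:=\#(B\cap\{1,\dots,i\})\geq ri/v$ for all $i$.
    For such $B$, summation by parts shows that
    \[
        t_B=\sum_{i=1}^{v-1}(t_i-t_{i+1})\Bigl(b_i-\frac{ri}{v}\Bigr)\geq 0.
    \]
    Thus \eqref{eqn:cauchy-binet} gives $\Psi(h)\geq\int_C\log|u_B|^2\,\nu$ for every admissible $B$.

    Now let $u$ be any orthonormal basis, and let $B$ be the set of indices $i$ at which $\rho(\langle u_1,\dots,u_i\rangle)$ increases.
    Then $u_B\neq 0$, and $B$ is admissible by the hypothesis.
    The function $s\mapsto\int_C\log|s|^2\,\nu$ is finite and continuous on $H^0(C,\det\Fcal)\setminus\{0\}$.
    Hence, for this $B$, the integral $\int_C\log|u'_B|^2\,\nu$ is bounded below for $u'$ near $u$.
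    The space of orthonormal bases is compact, so the claim follows.

    Give $\SL(V)$ a left-invariant Riemannian metric, which is complete.
    By Ekeland's variational principle, a smooth function that is bounded below on a complete manifold has arbitrarily small gradient.
    By \eqref{eqn:gradient}, the traceless part of $\int_C\Pi_h\,\nu$ can therefore be made arbitrarily small.
    Its trace is $ra$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:spectral}
    Let $\Ecal$ be a vector bundle of rank $e$ on $C$ whose nonzero subsheaves all have slope at most $\mu$.
    If $h^0(C,\Ecal)\geq te$ for a real number $t$, then for every integer $1\leq k<t$,
    \[
        \lambda_k(C,\nu)\Area(\nu)\leq 4\pi\mu\,\frac{t}{t-k}.
    \]
\end{prop}

\begin{proof}
    Choose a nonzero subspace $V\subset H^0(C,\Ecal)$ that maximizes $\dim V/\rho(V)$.
    Put $v=\dim V$ and $r=\rho(V)$, and let $\Fcal\subset\Ecal$ be the subsheaf generated by $V$.
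    It is a vector bundle of rank $r$, and
    \[
        v/r\geq t,\qquad \deg\Fcal\leq r\mu.
    \]
    By maximality, $V$ satisfies the hypothesis of Lemma~\ref{lem:balance}.
    Given $\varepsilon>0$, let $\Pi=\Pi_h$ be as in that lemma.

    Let $\varphi_0,\varphi_1,\dots$ be a real orthonormal basis of $L^2(\nu)$ consisting of eigenfunctions, with eigenvalues $\lambda_j=\lambda_j(C,\nu)$.
    Put $w_j=|\int_C\varphi_j\Pi\,\nu|^2$.
    Expanding the matrix entries of $\Pi$ in this basis, and using $|\Pi|^2=r$ and \eqref{eqn:energy}, we obtain
    \begin{equation}\label{eqn:parseval}
        \sum_jw_j=ra,\qquad \sum_j\lambda_jw_j=4\pi\deg\Fcal.
    \end{equation}

    Next we bound each $w_j$.
    The kernel $\kappa(x,y)=\tr(\Pi(x)\Pi(y))$ is symmetric and nonnegative.
    By the choice of $h$, it satisfies $\int_C\kappa(x,y)\,\nu(y)\leq r(ra/v+\varepsilon)$ for all $x$.
    Since $2\varphi_j(x)\varphi_j(y)\leq\varphi_j(x)^2+\varphi_j(y)^2$, it follows that
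    \[
        w_j=\iint_{C\times C}\varphi_j(x)\varphi_j(y)\kappa(x,y)\,\nu(x)\nu(y)\leq r\Bigl(\frac at+\varepsilon\Bigr).
    \]
    We apply this to $w_0,\dots,w_{k-1}$.
    Together with \eqref{eqn:parseval}, it gives
    \[
        4\pi r\mu\geq\lambda_k\sum_{j\geq k}w_j\geq\lambda_k\,r\Bigl(a-\frac{ka}{t}-k\varepsilon\Bigr).
    \]
    Dividing by $r$ and letting $\varepsilon\to 0$ completes the proof.
\end{proof}

\begin{rmk}
    Take for $\Ecal$ a line bundle of degree $2k+g-1$, and take $t=2k$.
    Then the proposition gives $\lambda_k(C,\nu)\Area(\nu)\leq 8\pi(2k+g-1)$ for every curve.
    This recovers Hassannezhad's bound $O(k+g)$ from \cite{Hassannezhad}.
\end{rmk}

\subsection{Degree of the covering.}

\begin{prop}\label{prop:degree}
    Let $X\subset\PP^N$ be a smooth projective surface, and let $D\in|\Ocal_X(d)|$ be a smooth curve.
    Let $f:D\to C$ be a morphism of degree $e\geq 1$ to a curve of genus $g\geq 1$.
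    If $d^2>8e(g+1)$, then $f$ extends to a morphism $X\to C$.
\end{prop}

\begin{proof}
    Let $H$ be the hyperplane class, and put $\delta=H^2$.
    Embed $C$ by the complete linear system of a line bundle $L_0$ of degree $2g+2$.
    By \cite{SaintDonat}, the image is an intersection of quadrics.
    Put $L=f^*L_0$ and $\ell=\deg L=e(2g+2)$.
    The hypothesis says that $d^2>4\ell$.

    We first show that $L$ is a subsheaf of $\Ocal_D(\alpha)$ for some integer $\alpha<d/2$.
    Choose sections $s_0,s_1$ that generate $L$, and define $F$ by the exact sequence
    \[
        0\to F\to\Ocal_X^{\oplus 2}\xrightarrow{(s_0,s_1)}L\to 0
    \]
    on $X$.
    Then $F$ is locally free of rank two, with $c_1(F)=-D$ and $c_2(F)=\ell$.
    Since $D^2=d^2\delta>4\ell$, Theorem~\ref{thm:bogomolov} provides a divisor $A$ and an exact sequence
    \[
        0\to\Ocal_X(-A)\to F\to\Ocal_X(A-D)\otimes\Ical_Z\to 0
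    \]
    with $(D-2A)\cdot H>0$.
    The composite $\Ocal_X(-A)\to\Ocal_X^{\oplus 2}$ is a nonzero pair $(P,Q)$ of sections of $\Ocal_X(A)$, with $Ps_0+Qs_1=0$ on $D$.
    In particular, we may take $A$ effective.

    Put $\alpha=A\cdot H$, so that $0\leq\alpha<d\delta/2$.
    The Hodge index theorem gives $A^2\leq\alpha^2/\delta\leq\alpha d/2$.
    Computing $c_2(F)$ from the second sequence, we find
    \[
        \ell\geq A\cdot(D-A)=\alpha d-A^2\geq\alpha d/2.
    \]
    Hence $\alpha\leq 2\ell/d<d/2$.

    Since $(A-D)\cdot H<0$, the sections $P$ and $Q$ do not both vanish on $D$.
    As $s_0$ and $s_1$ have no common zero, $(P,Q)|_D=\beta\,(s_1,-s_0)$ for a nonzero homomorphism $\beta:L\to\Ocal_D(A)$.
    Let $p:X\to\PP^2$ be a finite linear projection.
    Then $p^*p_*A-A$ is an effective divisor in $|\alpha H-A|$.
    Its degree is less than $d\delta$, so it does not contain $D$.
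    Multiplying $\beta$ by its equation, we obtain the desired injection $L\to\Ocal_D(\alpha)$.

    The composite of $f$ with the embedding of $C$ is therefore given, on a dense open subset of $D$, by sections of $\Ocal_D(\alpha)$.
    By Kodaira vanishing, $H^1(X,\Ocal_X(\alpha-d))=0$, so these sections lift to $P_0,\dots,P_{g+2}\in H^0(X,\Ocal_X(\alpha))$.
    If a quadratic form $q$ vanishes on $C$, then $q(P_0,\dots,P_{g+2})$ is a section of $\Ocal_X(2\alpha)$ that vanishes on $D$.
    It is zero, because $2\alpha<d$.
    Thus the $P_i$ define a rational map $X\dashrightarrow C$ that extends $f$.
    This map is a morphism, since $X$ is smooth and $g\geq 1$.
\end{proof}

%---------------------------------------------------------------------

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Put $e=\deg f$ and $n=\deg D=d\delta$.
A general linear projection maps $D$ birationally onto a possibly singular plane curve of degree $n$.
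Hence $2g(D)-2\leq n(n-3)$, and
\begin{equation}\label{eqn:sections}
    h^0(D,\Ocal_D(m))\geq\binom{m+2}{2}\qquad\text{for } 0\leq m<n.
\end{equation}
Let $m$ be the least positive integer with $\binom{m+2}{2}\geq 3ke$.
Then $\binom{m+1}{2}<3ke$.
Using $3k\leq g-1$ and the Riemann--Hurwitz formula, we get
\[
    m^2<6ke\leq e(2g-2)\leq 2g(D)-2<n^2.
\]
So \eqref{eqn:sections} applies, and the rank $e$ bundle $\Ecal=f_*\Ocal_D(m)$ has at least $3ke$ independent sections.
By Lemma~\ref{lem:slope}, its nonzero subsheaves have slope at most $mn/e$.
Proposition~\ref{prop:spectral}, with $t=3k$, now gives
\[
    \lambda_k(C,\nu)\Area(\nu)\leq\frac{6\pi mn}{e}\leq 6\pi\delta\sqrt{6k}\,\frac{d}{\sqrt e}.
\]
Since $f$ does not extend to $X$, Proposition~\ref{prop:degree} gives $d/\sqrt e\leq\sqrt{8(g+1)}$.
This proves \eqref{eqn:main}.

For the last assertion, take $X=\PP^2$, which has no nonconstant morphism to a curve, and recall that the hyperbolic metric has area $4\pi(g-1)$.
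\qed

\subsection{Proof of Theorem~\ref{thm:sharp}.}
The curves $D_n$ will be the preimages of a line under the classical Latt\`es endomorphisms of $\PP^2$.
Let $E$ be an elliptic curve with origin $o$, and consider the abelian surface
\[
    S=\{(p_1,p_2,p_3)\in E^3 : p_1+p_2+p_3=o\}.
\]
Its quotient by the symmetric group on three letters is $\psi:S\to|3o|\simeq\PP^2$.
Multiplication by $n$ descends to an endomorphism $\phi_n$ of $\PP^2$ of topological degree $n^4$, so $\phi_n^*\Ocal(1)=\Ocal(n^2)$.

Choose a very general line $\Lambda\subset\PP^2$.
By Bertini's theorem, $B=\psi^*\Lambda$ and all the divisors $D_n=\phi_n^*\Lambda$ are smooth.
The curve $B$ is ample on $S$.
Thus it is connected of genus at least two, and $\pi_1(B)\to\pi_1(S)$ is surjective.
The preimage $B_n$ of $B$ under multiplication by $n$ is a connected \'etale cover of $B$ with group $(\ZZ/n)^4$, and $\psi$ maps it onto $D_n$.
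By Lemma~\ref{lem:monotone}, it suffices to bound $\lambda_k(B_n)$ from below.

Each $\theta\in\Hom(\pi_1(S),\RR/\ZZ)\simeq(\RR/\ZZ)^4$ defines a flat unitary line bundle on the hyperbolic surface $B$.
Let $\eta_0(\theta)\leq\eta_1(\theta)\leq\cdots$ be the eigenvalues of its Laplacian.
They are continuous in $\theta$.
The bundle has a nonzero flat section only when $\theta=0$.
Hence $\eta_1$ is positive everywhere, and $\eta_0$ vanishes only at $0$.
Near $0$, the function $\eta_0$ is smooth, and its Hessian at $0$ is a positive multiple of the Hodge inner product on $H^1(S,\RR)\subset H^1(B,\RR)$; see \cite{PS}.
By compactness, there is $c_0>0$ such that
\[
    \eta_0(\theta)\geq c_0|\theta|^2,\qquad\eta_1(\theta)\geq c_0
\]
for all $\theta$, where $|\theta|$ denotes the distance to $0$ in the maximum norm.

The spectrum of $B_n$ is the union, with multiplicities, of these spectra over the $n$-torsion points $\theta$.
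Put $\lambda=\lambda_k(B_n)$.
If $\lambda<c_0$, then at least $k+1$ such points satisfy $c_0|\theta|^2\leq\lambda$, so
\[
    k+1\leq\bigl(1+2n\sqrt{\lambda/c_0}\bigr)^4.
\]
For $k\geq 1$, we have $(k+1)^{1/4}-1\geq k^{1/4}/7$.
It follows that
\[
    \lambda\geq\frac{c_0\sqrt k}{196\,n^2}.
\]
The same inequality holds if $\lambda\geq c_0$, because $k\leq g(D_n)\leq n^4$.
Finally, $g(D_n)=(n^2-1)(n^2-2)/2\geq 3n^4/16$ for $n\geq 2$, and the theorem follows.
\qed

\subsection{Proof of Corollary~\ref{cor:main}.}
Let $C\in\Pcal_g(X)$ with $g\geq 4$ and $g>h^0(X,\Omega^1_X)$.
There is no nonconstant morphism $X\to C$.
So for any area form $\nu$ of area $4\pi(g-1)$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eqn:normalized}
    \lambda_k(C,\nu)^2\leq 108\,\delta^2\,\frac{k(g+1)}{(g-1)^2}\qquad\text{for } 1\leq k\leq\frac{g-1}{3}.
\end{equation}

\vspace{6pt}\noindent\textbf{(1) Density.}
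The function $\lambda_1$ is continuous on $\Mcal_g$.
By \eqref{eqn:normalized}, it is $O(g^{-1/2})$ on the closure of $\Pcal_g(X)$.
On the other hand, Mirzakhani \cite{Mirzakhani} proved that for some $c_1>0$, the Weil--Petersson probability that $\lambda_1>c_1$ tends to $1$ as $g\to\infty$.
This proves (1).

\vspace{6pt}\noindent\textbf{(2) Modular curves.}
Let $C$ be the compactification of $\Gamma\backslash\mathbb H$, where $\Gamma\subset\SL_2(\ZZ)$ is a congruence subgroup, and let $\nu_\Gamma$ be the hyperbolic measure of this quotient.
By the theorem of Kim and Sarnak \cite[Appendix~2]{Kim}, the spectrum of $\Gamma\backslash\mathbb H$ on the orthogonal complement of the constants lies in $[\tau,\infty)$, where $\tau=975/4096$.
A smooth function $u$ on $C$ is bounded and has finite energy, so
\[
    \int_C|du|^2\geq\tau\min_{b\in\RR}\int_C|u-b|^2\,\nu_\Gamma.
\]
The density of $\nu_\Gamma$ is smooth and positive away from the cusps and the elliptic points, where it tends to infinity.
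Its total mass exceeds $4\pi(g-1)$ by the Gauss--Bonnet formula.
We can therefore choose a smooth area form $\nu\leq\nu_\Gamma$ of area $4\pi(g-1)$, and then $\lambda_1(C,\nu)\geq\tau$.
Now \eqref{eqn:normalized} gives
\[
    g-3<\frac{(g-1)^2}{g+1}\leq\frac{108\,\delta^2}{\tau^2}<1907\,\delta^2.
\]
Thus $g$ is bounded, and $g\leq 1909$ when $X=\PP^2$.
For a prime $p\geq 41$, the genus of $X(p)$ is $(p+2)(p-3)(p-5)/24\geq 2451$.

\vspace{6pt}\noindent\textbf{(3) Systoles.}
Suppose that the systoles of curves $C_i\in\Pcal_{g_i}(X)$ tend to infinity.
Then $g_i\to\infty$.
By the limit multiplicity theorem \cite[Theorem~1.2]{Seven}, the spectral measures of the $C_i$, divided by their areas, converge to the Plancherel measure of the hyperbolic plane.
That measure is supported on $[1/4,\infty)$, so $C_i$ has $o(g_i)$ eigenvalues in $[0,1/5]$.
However, for large $i$, \eqref{eqn:normalized} gives $\lambda_k(C_i)<1/5$ with $k=\lfloor g_i/(3000\,\delta^2)\rfloor$.
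This is a contradiction.

The last assertion follows because surface groups are residually finite, so that every curve of genus at least two has finite \'etale covers of arbitrarily large systole.
\qed

\begin{rmk}
    The constant in Theorem~\ref{thm:main} depends on the degree of $X$.
    The theorem therefore does not decide Question~\ref{ques:main} with plane curves replaced by smooth complete intersection curves of arbitrary multidegree.
\end{rmk}

\end{document}
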